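\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title[A Short Proof for an Elliptic-Parabolic Problem]{A Short Proof of Optimal Regularity for an Elliptic-Parabolic Free Boundary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_t u^+=u_{xx}$, a model of partially saturated flow, with bounded and possibly discontinuous data. Kriventsov and Soria-Carro proved that weak solutions are Lipschitz in space and non-degenerate, and that the free boundary is a $C^{1/2}$ graph, the exponent being sharp. We give a short, self-contained proof of their theorem. All the estimates follow from one pointwise bound for $u_x$, obtained by applying the weak maximum principle to explicit functions. Sharpness follows from an explicit self-similar solution.
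\end{abstract}

\maketitle

\section{Introduction}

A standard model for one-dimensional filtration in a partially saturated medium is
\begin{equation}\label{eq:main}
\partial_t c(u)-u_{xx}=0,
\end{equation}
where the Lipschitz function $c$ vanishes on $(-\infty,0]$ and is strictly increasing on $[0,\infty)$. The equation is elliptic in the saturated region $\{u<0\}$ and parabolic in the unsaturated region $\{u>0\}$. We are concerned with the free boundary between the two.

\subsection{Brief history}
For Lipschitz data, weak solutions were constructed by van Duyn and Peletier~\cite{vDP} through parabolic regularization. Van Duyn~\cite{vD} showed that the interface is continuous, and further regularity is due to Bertsch and Hulshof~\cite{BH}. In several dimensions, we refer to Alt and Luckhaus~\cite{AL} for well-posedness, to DiBenedetto and Gariepy~\cite{DG} for continuity of $c(u)$, and to Hulshof and Wolanski~\cite{HW} for monotone flows.

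Kriventsov and Soria-Carro~\cite{KS} found the optimal regularity in one dimension when the data are only bounded. Theirs is the only proof of this result that we know of, and our purpose is to give a simpler one.

\subsection{Challenges}
In the saturated region $u$ is affine in $x$, with slope between two positive constants. The hard part is to carry the lower bound on the slope a definite distance into the unsaturated region before any modulus of continuity of the interface is known.

The argument in \cite{KS} starts from the existence, comparison and interface theory of the degenerate equation with Lipschitz data. Non-degeneracy is proved by selecting a level curve with Sard's theorem, sliding a domain until Hopf's lemma applies, and solving several auxiliary problems. The $C^{1/2}$ bound then comes from a hodograph transform with H\"older and Schauder estimates, and its optimality from a Leray--Schauder construction. The proof below needs none of these steps.

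\subsection{Main assumptions and results}
We write $Q_r(x_0,t_0)=(x_0-r,x_0+r)\times(t_0-r^2,t_0]$ and $Q_r=Q_r(0,0)$. Fix $0<\lambda\leq\Lambda$; constants that depend on nothing else are called universal. We consider \eqref{eq:main} in $Q_1$ with data $f=u(-1,\cdot)$, $g=u(1,\cdot)$ and $v_0=c(u(\cdot,-1))$, under the hypotheses of \cite{KS}:
\begin{enumerate}
\item[$(H_1)$] $c(u)=u^+=\max\{u,0\}$;
\item[$(H_2)$] $-\Lambda\leq f\leq-\lambda$ and $\lambda\leq g\leq\Lambda$ a.e.\ in $[-1,0]$;
\item[$(H_3)$] $v_0=0$ a.e.\ in $[-1,0]$ and $0<v_0\leq\Lambda$ a.e.\ in $(0,1]$.
\end{enumerate}
The seminorm $[\,\cdot\,]_{C^{1,1/2}_{x,t}(E)}$ is the Lipschitz constant on $E$ for the distance $(|x-y|^2+|t-s|)^{1/2}$.

\begin{thm}[{\cite[Theorem 1.1]{KS}}]\label{thm:main}
There are universal constants $K,L,M,N>0$ and $\rho_0,\delta_0\in(0,1/2)$ such that every weak solution $u$ of \eqref{eq:main} in $Q_1$ satisfying $(H_1)$--$(H_3)$ has the following properties.
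\begin{enumerate}[$(i)$]
\item (Regularity of $u$). $\|u_x\|_{L^\infty(Q_{1/2})}\leq L$ and $[u^+]_{C^{1,1/2}_{x,t}(\overline{Q_{1/2}})}\leq M$.
\item (Non-degeneracy). If $(x_0,t_0)\in\{u=0\}\cap Q_{1/2}$, then $u_x\geq N$ a.e.\ in $Q_{\rho_0}(x_0,t_0)$.
\item (Regularity of the free boundary). For some $\gamma:[-1/4,0]\to[-1+\delta_0,1-\delta_0]$,
$$
\{u=0\}\cap Q_{1/2}=\{(x,t)\in Q_{1/2}:x=\gamma(t)\}\quad\text{and}\quad[\gamma]_{C^{1/2}([-1/4,0])}\leq K.
$$
The exponent $1/2$ cannot be improved.
\end{enumerate}
\end{thm}

A weak solution is only defined almost everywhere. The set $\{u=0\}$ refers to the representative for which $u^+$ is continuous and $u$ is affine in $x$ on the saturated side; see Section~\ref{sec:limit}. Optimality is stated precisely in Theorem~\ref{thm:optimal}.

\subsection{Ideas and methodology}
We work with smooth solutions of a regularized equation and prove a single estimate (Theorem~\ref{thm:gradient}):
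$$
\frac{\lambda}{30}-C\sqrt{u^+}\leq u_x\leq\frac{5\Lambda^2}{\lambda}+C\sqrt{u^+}.
$$
It rests on two observations. First, $u_x$ and $c(u)$ solve the same linear equation. This carries bounds on the slope from the side $x=-1$ to the whole set $\{u\leq0\}$, and replaces the free boundary condition (Lemma~\ref{lem:slope}). Second, if $0<u\leq\Lambda$ is caloric and $s>0$ denotes time, then
$$
\sqrt{2\Lambda su}\pm su_x\quad\text{are supercaloric}
$$
(Lemma~\ref{lem:super}). These functions vanish at $s=0$ and reduce to $\pm su_x$ where $u=0$. The maximum principle therefore applies with no information on the initial slope or on the shape of $\{u>0\}$.

The estimate contains both the Lipschitz bound and the non-degeneracy. It also shows that the zero set is a graph from which $u^+$ grows linearly, so the graph inherits the $C^{1/2}$ time regularity of $u^+$.

Several ingredients are borrowed. From \cite{KS} we keep the plan of separating the interface from the sides by barriers and then applying the maximum principle to $u_x$ between the interface and a line near $x=1$. The use of $u$ itself in a barrier for $u_x$ also appears there. The regularization is of the type used in \cite{vDP}, and we prove its convergence with Oleinik's test function~\cite{OKZ}. Lemma~\ref{lem:super} is a Bernstein-type computation, close in spirit to Hamilton's gradient estimate~\cite{Ha}; our quantity is linear in $u_x$, which lets it detect the sign of the slope. Deducing time regularity from space regularity goes back to Kruzhkov~\cite{Kr} and Gilding~\cite{Gi}. The example is modeled on the classical similarity solutions of the Stefan problem.

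\medskip
Section~\ref{sec:tools} sets up the approximation. Section~\ref{sec:gradient} proves the gradient estimate. Section~\ref{sec:fb} treats the free boundary, completes the proof of Theorem~\ref{thm:main}, and gives the example.

\section{Some preliminary tools}\label{sec:tools}

We use the same notion of solution as \cite{KS}.

\begin{defn}[Weak solution]
A weak solution with data $f,g,v_0$ is a function $u\in L^2(-1,0;H^1(-1,1))$ with $c(u)\in C([-1,0];L^2(-1,1))$, whose traces at $x=-1$ and $x=1$ are $f$ and $g$, and such that
\begin{equation}\label{eq:weak}
\iint_{Q_1}\big(u_x\varphi_x-c(u)\varphi_t\big)\,dxdt=\int_{-1}^1v_0\,\varphi(\cdot,-1)\,dx
\end{equation}
whenever $\varphi\in C^1(\overline{Q_1})$ vanishes for $x=\pm1$ and for $t=0$.
\end{defn}

Throughout, $\ell(x,t)=\frac{1-x}{2}f(t)+\frac{1+x}{2}g(t)$ is the affine interpolation of the lateral data.

\subsection{Classical facts}
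We rely on three textbook results.
\begin{enumerate}
\item[$(F_1)$] \emph{Weak maximum principle.} Let $D$ be any relatively open subset of a rectangle $(x_1,x_2)\times(t_1,t_2]$, and put $\partial_pD=\overline D\setminus D$. Let $w\in C^{2,1}(D)\cap C(\overline D)$ satisfy $w_t\geq aw_{xx}+bw_x$ in $D$, for functions $a\geq0$ and $b$. If $w\geq0$ on $\partial_pD$, then $w\geq0$ in $D$. (Indeed, for $\eta>0$ the function $w+\eta t$ cannot attain its minimum in $D$.)
\item[$(F_2)$] \emph{Interior estimate} \cite[Section 2.3.3]{Ev}. If $w$ is caloric in $Q_r(x_0,t_0)$, then $|w_x(x_0,t_0)|\leq Cr^{-1}\sup|w|$, with $C$ an absolute constant.
\item[$(F_3)$] \emph{Classical solvability} \cite[Theorems V.6.1 and IV.5.2]{LSU}. Let $a$ be smooth and bounded between two positive constants. The Cauchy-Dirichlet problem for $v_t=(a(v)v_x)_x$ in $Q_1$, with smooth data compatible to all orders at the corners, has a solution in $C^\infty(\overline{Q_1})$.
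\end{enumerate}
The last fact is used only to produce the approximations; we take no estimate from it.

\subsection{Approximating solutions}
We call smooth functions $f,g,u_0$ \emph{regular data} if $f$ and $g$ satisfy $(H_2)$, $0<u_0\leq\Lambda$ on $(0,1]$, and, for some $r_0\in(0,1/2)$,
$$
-f=g=\lambda\ \text{ on }[-1,-1+r_0],\qquad u_0(x)=\lambda x\ \text{ on }[-1,r_0]\cup[1-r_0,1].
$$
Any data $(f,g,v_0)$ satisfying $(H_2)$--$(H_3)$ are the $L^2$ limit of $(f_n,g_n,u_{0n}^+)$ for some regular data $(f_n,g_n,u_{0n})$. To see this, mollify, and then use cut-off functions to form convex combinations with $-\lambda$, $\lambda$ and $\lambda x$, respectively.

For $0<\vep<1$, fix $c_\vep\in C^\infty(\R)$ with
$$
c_\vep(\xi)=\xi\ \text{ for }\xi\geq0,\qquad c_\vep'(\xi)=\vep\ \text{ for }\xi\leq-\vep,\qquad\vep\leq c_\vep'\leq1.
$$
The \emph{approximating solution} associated with regular data and $\vep$ is the function $u\in C^\infty(\overline{Q_1})$ solving
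\begin{equation}\label{eq:approx}
\partial_tc_\vep(u)=u_{xx}\ \text{ in }Q_1,\qquad u(-1,\cdot)=f,\quad u(1,\cdot)=g,\quad u(\cdot,-1)=u_0.
\end{equation}
It exists by $(F_3)$ applied to $v=c_\vep(u)$, because near the corners the data agree with the stationary solution $\lambda x$. It is caloric in $\{u>0\}$. By $(F_1)$ and the choice of $c_\vep$,
\begin{equation}\label{eq:sup}
|u|\leq\Lambda\quad\text{and}\quad|c_\vep(u)-u^+|\leq(1+\Lambda)\vep.
\end{equation}

\begin{lem}[Convergence]\label{lem:limit}
Let $u$ be a weak solution satisfying $(H_1)$--$(H_3)$. Let $u_n$ be approximating solutions with $(f_n,g_n,u_{0n}^+)\to(f,g,v_0)$ in $L^2$ and $\vep_n\to0$. Then $u_n^+\to u^+$ in $L^2(Q_1)$, and $u_n\to u$ in the sense of distributions.
\end{lem}

\begin{proof}
Set
$$
w_n=(u_n-\ell_n)-(u-\ell),\qquad z_n=c_{\vep_n}(u_n)-u^+,\qquad z_{0n}=c_{\vep_n}(u_{0n})-v_0.
$$
Then $w_n\in L^2(-1,0;H^1_0(-1,1))$, the sequences $w_n$ and $z_n$ are bounded in $L^2(Q_1)$, and $z_{0n}\to0$ in $L^2$. We subtract the weak formulations. Since $\ell_n-\ell$ is affine in $x$ and $\int\varphi_x\,dx=0$, this gives
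\begin{equation}\label{eq:diff}
\iint_{Q_1}\big(\partial_xw_n\,\varphi_x-z_n\varphi_t\big)\,dxdt=\int_{-1}^1z_{0n}\,\varphi(\cdot,-1)\,dx.
\end{equation}
By density, we may take $\varphi(x,t)=\int_t^0w_n(x,\tau)\,d\tau$. The first term then integrates to $\frac12\int\varphi_x(x,-1)^2\,dx\geq0$, so
$$
\iint_{Q_1}z_nw_n\leq\|z_{0n}\|_{L^2}\|w_n\|_{L^2(Q_1)}\to0.
$$
Both $z_n-(u_n^+-u^+)$ and $w_n-(u_n-u)$ tend to zero in $L^2(Q_1)$. Hence
$$
\iint_{Q_1}(u_n^+-u^+)^2\leq\iint_{Q_1}(u_n^+-u^+)(u_n-u)=\iint_{Q_1}z_nw_n+o(1)\leq o(1).
$$
In particular, $z_n\to0$ in $L^2$. Given $\zeta\in C_c^\infty((-1,1)\times(-1,0))$, let $\varphi$ solve $-\varphi_{xx}=\zeta$ with $\varphi(\pm1,t)=0$. Then \eqref{eq:diff} yields $\iint w_n\zeta\to0$, which proves the second claim.
\end{proof}

\section{Lipschitz regularity and non-degeneracy}\label{sec:gradient}

In this section $u$ is an approximating solution. We say that $\vep$ is \emph{small} if it lies below a threshold that may depend on the regular data. This dependence is harmless, because Lemma~\ref{lem:limit} allows $\vep_n\to0$ at any rate. Put
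$$
\delta=\frac{\lambda}{100\Lambda},\qquad R=[-1,1-\delta]\times[-\tfrac3{10},0],\qquad m_1=\frac\lambda5,\qquad m_2=\frac{5\Lambda^2}{\lambda}.
$$

\begin{thm}\label{thm:gradient}
There is a universal $A>0$ such that, for small $\vep$,
\begin{equation}\label{eq:gradient}
\frac{m_1}{6}-2A\sqrt{u^+}\leq u_x\leq m_2+2A\sqrt{u^+}\quad\text{in }R.
\end{equation}
In particular, with $L=m_2+2A\sqrt\Lambda$, $N=m_1/12$ and $\theta=N^2/(4A^2)$,
\begin{equation}\label{eq:LN}
|u_x|\leq L\ \text{ in }R\qquad\text{and}\qquad u_x\geq N\ \text{ in }R\cap\{u\leq\theta\}.
\end{equation}
\end{thm}

The proof uses three lemmas. In the first two we apply $(F_1)$ to the linear operator $\LL=c_\vep'(u)\partial_t-\partial_{xx}$, which satisfies $\LL u=0$ and $\LL(1-x^2)=2$.

\begin{lem}[Barriers]\label{lem:barriers}
In $\overline{Q_1}$ we have
$$
\lambda(1+t)-2\Lambda(1-x)\leq u\leq-\lambda+2\Lambda(1+x).
$$
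\end{lem}

\begin{proof}
The function on the right is annihilated by $\LL$. It is at least $\lambda x$ for $x\leq0$ and at least $\Lambda$ for $x\geq0$, so it lies above $u$ on $\partial_pQ_1$. This proves the upper bound. For the lower bound, let
$$
p=\lambda(1+t)-2\Lambda(1-x)+\tfrac\lambda2(1-x)^2.
$$
Then $\LL p=\lambda(c_\vep'(u)-1)\leq0$ and $p\leq\lambda(1+t)-\Lambda(1-x)$. Thus $p\leq\lambda$ at $x=1$ and $p\leq-\Lambda$ at $x=-1$. At $t=-1$, we have $p\leq0$ for $x\geq0$ and $p\leq-\Lambda$ for $x\leq0$. Therefore $p\leq u$ on $\partial_pQ_1$, and hence in $Q_1$.
\end{proof}

\begin{lem}[Slope in the saturated region]\label{lem:slope}
For small $\vep$, we have $m_1\leq u_x\leq m_2$ in $\{u\leq0\}$.
\end{lem}

\begin{proof}
Let $\alpha=\lambda/4$ and $\beta=4\Lambda^2/\lambda$, so that $m_1<\alpha<\lambda<\beta<m_2$. Choose $C_0$, depending on the data only, such that $|f'|,|g'|\leq C_0$ and $|u_0-\lambda x|\leq C_0(1-x^2)$. We assume $\vep\leq\lambda/2$.

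\medskip
\noindent\textbf{Step 1.} \textit{The slope on the sides.}
Since $|\LL(u-\ell)|\leq C_0$, the maximum principle gives $|u-\ell|\leq C_0(1-x^2)$. Hence
\begin{equation}\label{eq:right}
|u_x(1,t)|\leq\Lambda+2C_0.
\end{equation}
For the left side, let $G=Q_1\cap\{u<-\lambda/2\}$. We claim that
$$
\alpha(1+x)\leq u-f\leq\beta(1+x)\quad\text{on }\partial_pG.
$$
At points of $\partial_pG$ with $x=-1$ or $t=-1$, we have $u-f=\lambda(1+x)$. At the remaining points $u=-\lambda/2$, so $\lambda/2\leq u-f\leq\Lambda$, while $\lambda/(4\Lambda)\leq1+x\leq2$ by Lemma~\ref{lem:barriers}. The claim follows. In $G$ we have $|\LL(u-f)|=\vep|f'|\leq C_0\vep$, and so
$$
\alpha(1+x)-C_0\vep(1-x^2)\leq u-f\leq\beta(1+x)+C_0\vep(1-x^2)\quad\text{in }G.
$$
The set $G$ contains all points of $Q_1$ close to $x=-1$. Dividing by $1+x$ and letting $x\to-1$, we get
\begin{equation}\label{eq:left}
\alpha-2C_0\vep\leq u_x(-1,t)\leq\beta+2C_0\vep.
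\end{equation}

\noindent\textbf{Step 2.} \textit{Propagation.}
Let $v=c_\vep(u)$ and $a=1/c_\vep'(u)$. Since $u_t=au_{xx}$ and $av_x=u_x$, both $u_x$ and $v$ solve the linear equation
\begin{equation}\label{eq:linear}
w_t=(aw_x)_x.
\end{equation}
On $\partial_pQ_1\cap\{x\geq r_0\}$, the function $v=u$ has a positive lower bound, and $|u_x|$ is bounded thanks to \eqref{eq:right}. Both bounds are independent of $\vep$. So there is $B>0$, independent of $\vep$, with $Bv\geq|u_x|+\alpha$ on this set. On the rest of $\partial_pQ_1$, either $u_x=\lambda$ or \eqref{eq:left} holds, and $v\geq-(1+\Lambda)\vep$ by \eqref{eq:sup}. With $C_1=2C_0+B(1+\Lambda)$, we conclude that
$$
u_x+Bv\geq\alpha-C_1\vep\qquad\text{and}\qquad u_x-Bv\leq\beta+C_1\vep
$$
on $\partial_pQ_1$. By the maximum principle for \eqref{eq:linear}, the same holds in $Q_1$. Where $u\leq0$ we have $v\leq0$, and thus $\alpha-C_1\vep\leq u_x\leq\beta+C_1\vep$. This gives the result for small $\vep$.
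\end{proof}

\begin{lem}[Two supercaloric functions]\label{lem:super}
Let $s=t+\frac9{10}$ and $A\geq\sqrt{2\Lambda}$. Then $A\sqrt{su}\pm su_x$ are supercaloric in $\{u>0,\ s>0\}$.
\end{lem}

\begin{proof}
In this set $u$ and $u_x$ are caloric, so $(\partial_t-\partial_{xx})(su_x)=u_x$. By the arithmetic-geometric mean inequality,
\[
(\partial_t-\partial_{xx})\sqrt{su}=\frac{\sqrt u}{2\sqrt s}+\frac{\sqrt s\,u_x^2}{4u^{3/2}}\geq\frac{|u_x|}{\sqrt{2u}}\geq\frac{|u_x|}{A}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
For $t\geq-\frac9{10}$, Lemma~\ref{lem:barriers} gives
$$
u\geq\lambda\big(\tfrac1{10}-\delta^2\big)-4\Lambda\delta\geq\tfrac{\lambda}{25}\quad\text{in }Q_\delta(1-\delta,t).
$$
Thus $u$ is caloric in this cylinder, and $(F_2)$ bounds $|u_x(1-\delta,t)|$ by a universal constant. We can therefore fix a universal $A\geq\sqrt{2\Lambda}$ such that
\begin{equation}\label{eq:line}
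A\sqrt u\geq|u_x|+m_1\quad\text{on }\{1-\delta\}\times[-\tfrac9{10},0].
\end{equation}
Let $D=\{u>0\}\cap\big((-1,1-\delta)\times(-\frac9{10},0]\big)$ and $s=t+\frac9{10}$. Define
\begin{align*}
P_1&=A\sqrt{su}+s(u_x-m_1)+\tfrac{m_1}{2}(1-x^2),\\
P_2&=A\sqrt{su}+s(m_2-u_x).
\end{align*}
Both functions are continuous on $\overline D$. They are supercaloric in $D$ by Lemma~\ref{lem:super}, because $\frac12(1-x^2)-s$ is caloric and $s$ is supercaloric.

At each point of $\partial_pD$ we have $s=0$, or $u=0$, or $x=1-\delta$. In all three cases $P_1,P_2\geq0$. The first case is immediate, the second is Lemma~\ref{lem:slope}, and the third follows from \eqref{eq:line} and $\sqrt s\geq s$. By $(F_1)$, we get $P_1,P_2\geq0$ in $\overline D$. For $s>0$ this reads
$$
m_1\Big(1-\frac{1-x^2}{2s}\Big)-A\sqrt{\frac us}\leq u_x\leq m_2+A\sqrt{\frac us}.
$$
Since $s\geq3/5$ in $R$, we obtain \eqref{eq:gradient} in $R\cap\{u>0\}$. In the rest of $R$ it follows from Lemma~\ref{lem:slope}.
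\end{proof}

\section{Regularity of the free boundary}\label{sec:fb}

\subsection{The $C^{1/2}$ estimates}
We first draw the consequences of \eqref{eq:LN} for approximating solutions. Define the universal constants
$$
M=5L,\qquad\kappa=\min\{N,\theta/2\},\qquad K=M/\kappa.
$$

\begin{thm}\label{thm:interface}
Let $u$ be an approximating solution with $\vep$ small. Then there is a function $\gamma:[-\frac3{10},0]\to[-1+2\delta,1-2\delta]$ such that
\begin{gather}
\kappa(x-\gamma(t))^+\leq u^+(x,t)\leq L(x-\gamma(t))^+\quad\text{in }R,\label{eq:growth}\\
[u^+]_{C^{1,1/2}_{x,t}(R)}\leq M,\qquad[\gamma]_{C^{1/2}([-3/10,0])}\leq K.\label{eq:holder}
\end{gather}
\end{thm}

\begin{proof}
Fix $t\in[-\frac3{10},0]$. By Lemma~\ref{lem:barriers}, $u(\cdot,t)$ is negative for $x\leq-1+2\delta$ and positive for $x\geq1-2\delta$. By \eqref{eq:LN}, its slope is positive at every zero, so it has exactly one zero $\gamma(t)$. On $[\gamma(t),1-\delta]$ it grows with slope at least $N$ as long as it is below $\theta$, and it cannot cross the level $\theta$ downwards. Hence $u\geq\min\{N(x-\gamma(t)),\theta\}$ there. Together with $|u_x|\leq L$, this proves \eqref{eq:growth}.

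Next, let $(x,t_1),(x,t_2)\in R$ and $r=|t_1-t_2|^{1/2}>0$. Choose an interval $I\subset[-1,1-\delta]$ of length $r$ containing $x$. The function $v=c_\vep(u)$ satisfies $v_t=u_{xx}$, so $|\frac{d}{dt}\int_Iv\,dx|\leq2L$. Its averages over $I$ at times $t_1$ and $t_2$ thus differ by at most $2Lr$. Since $|v_x|\leq L$, it follows that $|v(x,t_1)-v(x,t_2)|\leq4Lr$. As $u^+=v^+$, we obtain the first bound in \eqref{eq:holder}.

Finally, label any two times so that $\gamma(t_1)\leq\gamma(t_2)$. By \eqref{eq:growth},
\[
\kappa\big(\gamma(t_2)-\gamma(t_1)\big)\leq u^+(\gamma(t_2),t_1)-u^+(\gamma(t_2),t_2)\leq M|t_1-t_2|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Passing to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a weak solution. Take $u_n$ as in Lemma~\ref{lem:limit}, choosing first the regular data and then $\vep_n\leq1/n$ so small that Theorems~\ref{thm:gradient} and~\ref{thm:interface} apply. Since $\partial_xu_n\to u_x$ in distributions, $|u_x|\leq L$ a.e.\ in $R$. By the Arzel\`a--Ascoli theorem, along a subsequence, $u_n^+$ converges uniformly on $R$ to a continuous representative of $u^+$, and $\gamma_n$ converges uniformly to some $\gamma$. The bounds \eqref{eq:growth} and \eqref{eq:holder} pass to the limit. This proves $(i)$.

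By \eqref{eq:growth}, for a.e.\ $t\in(-\frac3{10},0)$ the continuous function $u(\cdot,t)$ is nonpositive on $[-1,\gamma(t)]$ and positive on $(\gamma(t),1-\delta]$, so it vanishes at $\gamma(t)$. In the open region to the left of the graph we have $u^+=0$, so \eqref{eq:weak} gives $u_{xx}=0$ there. Hence, a.e.\ in $R$,
$$
u(x,t)=\begin{cases}
f(t)\,\dfrac{\gamma(t)-x}{1+\gamma(t)}&\text{if }x<\gamma(t),\\[2mm]
u^+(x,t)&\text{if }x\geq\gamma(t).
\end{cases}
$$
We modify $f$ on a null set so that $(H_2)$ holds everywhere, and take the right-hand side as the representative of $u$ in $R$. Its zero set is exactly the graph of $\gamma$. This proves $(iii)$ with $\delta_0=\delta$, apart from optimality, which is Theorem~\ref{thm:optimal} below.

For $(ii)$, let $\rho_0=\min\{1/5,\theta/(3M)\}$ and $(x_0,t_0)\in\{u=0\}\cap Q_{1/2}$. The cylinder $Q_{\rho_0}(x_0,t_0)$ lies in $R$, and $u^+\leq\sqrt2M\rho_0\leq\theta/2$ in it. For large $n$ we then have $u_n\leq\theta$ in this cylinder, and so $\partial_xu_n\geq N$ by \eqref{eq:LN}. Letting $n\to\infty$ gives $u_x\geq N$ a.e.\ in $Q_{\rho_0}(x_0,t_0)$.
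\end{proof}

\subsection{Optimality}
The next example rules out every modulus of continuity $o(|t_1-t_2|^{1/2})$ for the free boundary in $Q_{1/2}$.

\begin{thm}\label{thm:optimal}
For any $0<\lambda<\Lambda$, there are $\sigma\in(0,1)$ and a weak solution satisfying $(H_1)$--$(H_3)$ whose free boundary is
$$
\gamma(t)=\sigma\sqrt{(t+1/8)^+}.
$$
\end{thm}

\begin{proof}
Let $0<\mu<1$, and let $\Phi(\cdot,\tau)$ be the convolution of $\min\{x,(1+\mu)x\}$ with the heat kernel at time $\tau>0$. By scaling, $\Phi(x,\tau)=\sqrt\tau\,U(x/\sqrt\tau)$, where $U=\Phi(\cdot,1)$ is smooth, $1\leq U'\leq1+\mu$, and $U(0)=-\mu/\sqrt\pi$. Thus $U$ has a unique zero $\sigma$, and $0<\sigma<\mu$. With $\tau=t+1/8$, define
$$
u(x,t)=\begin{cases}
x&\text{if }\tau\leq0,\\
\Phi(x,\tau)&\text{if }\tau>0,\ x\geq\sigma\sqrt\tau,\\
U'(\sigma)(x-\sigma\sqrt\tau)&\text{if }\tau>0,\ x<\sigma\sqrt\tau.
\end{cases}
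$$
Then $1\leq u_x\leq1+\mu$, and $u$ vanishes exactly on the graph of $\gamma$.

For $\tau>0$, both $u^+$ and $u_x$ are continuous across the graph and smooth up to it from each side, where they satisfy $\partial_tu^+=\partial_xu_x$. The equation also holds for $\tau<0$, and $u^+$ is continuous across $\tau=0$, where it equals $x^+$. Integration by parts now gives \eqref{eq:weak} with $v_0=x^+$.

Positive multiples of $u$ are again weak solutions. As $\mu\to0$, we have $u(\pm1,t)\to\pm1$ uniformly in $t$. Hence $\frac{\lambda+\Lambda}{2}u$ satisfies $(H_1)$--$(H_3)$ when $\mu$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{BH} M.~Bertsch and J.~Hulshof, \emph{Regularity results for an elliptic-parabolic free boundary problem}, Trans. Amer. Math. Soc. \textbf{297} (1986), 337--350.

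\bibitem{DG} E.~DiBenedetto and R.~Gariepy, \emph{Local behavior of solutions of an elliptic-parabolic equation}, Arch. Rational Mech. Anal. \textbf{97} (1987), 1--17.

\bibitem{vD} C.~J. van Duyn, \emph{Nonstationary filtration in partially saturated porous media: continuity of the free boundary}, Arch. Rational Mech. Anal. \textbf{79} (1982), 261--265.

\bibitem{vDP} C.~J. van Duyn and L.~A. Peletier, \emph{Nonstationary filtration in partially saturated porous media}, Arch. Rational Mech. Anal. \textbf{78} (1982), 173--198.

\bibitem{Ev} L.~C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., Providence, RI, 2010.

\bibitem{Gi} B.~H. Gilding, \emph{H\"older continuity of solutions of parabolic equations}, J. London Math. Soc. (2) \textbf{13} (1976), 103--106.

\bibitem{Ha} R.~S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

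\bibitem{HW} J.~Hulshof and N.~Wolanski, \emph{Monotone flows in $n$-dimensional partially saturated porous media: Lipschitz-continuity of the interface}, Arch. Rational Mech. Anal. \textbf{102} (1988), 287--305.

\bibitem{KS} D.~Kriventsov and M.~Soria-Carro, \emph{An elliptic-parabolic free boundary problem with discontinuous data}, arXiv:2508.13299 (2025).

\bibitem{Kr} S.~N. Kruzhkov, \emph{Results concerning the nature of the continuity of solutions of parabolic equations and some of their applications}, Mat. Zametki \textbf{6} (1969), 97--108.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{OKZ} O.~A. Oleinik, A.~S. Kalashnikov and Y.-L. Zhou, \emph{The Cauchy problem and boundary problems for equations of the type of non-stationary filtration}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{22} (1958), 667--704.

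\end{thebibliography}

\end{document}
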